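# Eigenvalue distributions of Euclidean random matrices for waves in random media at fixed density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complex eigenvalues of the random Green's matrix of the three-dimensional Helmholtz equation have a limiting distribution at every fixed density of points. It is carried by the line $\operatorname{Im}\lambda=-1$ and coincides with the limiting distribution for the real part of the matrix. It has no gap, has Cauchy tails at all densities, and becomes the Cauchy law at low density.

## 1. Introduction

The collective modes of $N$ identical point scatterers at random positions $x_1,\dots,x_N\in\mathbb R^3$ are the eigenvectors of a Euclidean random matrix [1],
$$G_{ab}=(1-\delta_{ab})\frac{e^{ik_0r_{ab}}}{k_0r_{ab}},\qquad r_{ab}=|x_a-x_b|. \tag{1}$$
One has $G=C+i(S-I)$, where the real symmetric matrices $C$ and $S$ have the kernels $\operatorname{cosc}x=\cos x/x$ and $\operatorname{sinc}x=\sin x/x$. An eigenvalue $\lambda$ of $G$ describes a mode with frequency shift $-\operatorname{Re}\lambda$ and decay rate $\Gamma=1+\operatorname{Im}\lambda\ge0$.

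Skipetrov and Goetschy [2] studied these matrices in a cube of side $L$. Their parameters are the density $\rho$, measured per wavelength $\lambda_0=2\pi/k_0$ cubed, and $\beta=2.8N/(k_0L)^2$. Using free probability, they obtained an approximate eigenvalue distribution for $C$. It tends to the Cauchy law at low density and large $\beta$. For $\rho\lambda_0^3>30.39$ it develops a gap that their simulations do not show. For $G$ they found numerically that the eigenvalues gather near $\operatorname{Im}\lambda=-1$ as $\beta$ grows, and that the real parts roughly follow the formula for $C$.

Self-consistent equations for the spectrum of $G$ were later derived under a Gaussian assumption, which misses a large fraction of the eigenvalues at high density [3]. Further results come from simulations [4, 5] and from effective-medium and transport approximations [6]. The sinc matrix at fixed $\beta$ was studied, mostly numerically, in [7]. Rigorous work covers Hermitian matrices with short-range kernels [8], the sinc matrix at fixed $k_0L$ [9], the density of states of Poisson point interactions at large negative energy [10], and high-frequency resonances of finitely many scatterers [11]. In one dimension, Klopp [12] related the resonances of long ergodic samples to the density of states. We know of no limit theorem in the literature for the complex eigenvalues of $G$ at fixed density, the regime in which diffusion and localization are studied.

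We prove such a theorem here. The matrix $S$ is close to one of rank $O(L^2)\ll N$, but this does not make $G$ nearly Hermitian. For example, if $C_{ab}=i\operatorname{sign}(b-a)$ and $S_{ab}=1$, then $S$ has rank one, yet $C+iS$ is triangular and every decay rate equals 1. What is needed is a lower bound on $|\det G|$.

We follow the strategy of Hager and Sjöstrand [13]: find one perturbation with a large determinant, then pass to typical ones by complex analysis. In their work a random perturbation is added to the operator, whereas here only the positions are random. The new step is to obtain the perturbation by moving points near the surface and letting them collide in pairs.

## 2. Summary of main results

Set $k_0=1$. Let $\Omega$ be a convex body of unit volume with the origin in its interior, such as a cube or a ball. The points $x_a$ are independent and uniform in $L\Omega$, and $\rho=N/L^3$. For the cube, $\beta=2.8\rho L$. Let $\nu_C$ and $\nu_G$ be the normalized eigenvalue counting measures. Convergence of measures is weak convergence.

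- **Theorem 1 (limit law).** For every $\rho>0$ there is a probability measure $\mu_\rho$ on $\mathbb R$, independent of $\Omega$, with the following property. If $N\to\infty$ and $N/L^3\to\rho$, then almost surely $\nu_C\to\mu_\rho$, and $\nu_G$ converges to the image of $\mu_\rho$ under $t\mapsto t-i$.

- **Theorem 2 (surface bound on decay rates).** Fix $\rho_1>0$. There is $K=K(\Omega,\rho_1)$ such that, for large $L$ and $L^{-1/2}\le\rho\le\rho_1$, with probability at least $1-KL^{-6}$,
$$\sum_{j=1}^N\frac{\Gamma_j}{|\lambda_j+2i|^2}\le\frac12\log\left|\frac{\det(G+2i)}{\det G}\right|\le L^2\left(\frac{\log^{10}L}{\rho}\right)^{K}. \tag{2}$$

- **Theorem 3 (tails and support).** For every $\rho>0$, both $t\mu_\rho((t,\infty))$ and $t\mu_\rho((-\infty,-t))$ tend to $1/\pi$ as $t\to\infty$. The support of $\mu_\rho$ is all of $\mathbb R$.

- **Theorem 4 (Cauchy law).** If $\rho\to0$ and $\rho L\to\infty$, at any relative speed, then $\nu_C\to dt/[\pi(1+t^2)]$ almost surely. There is $a=a(\Omega)>0$ such that, if also $\rho\ge L^{-a}$, then $\nu_G$ converges almost surely to the same law on the line $\operatorname{Im}\lambda=-1$.

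Sections 3 and 4 prove the statements about $C$ and $\mu_\rho$. Section 5 proves those about $G$. The letters $K$ and $c$ denote positive constants that may change from line to line.

## 3. General framework

For $\operatorname{Re}\kappa>0$ and $\operatorname{Im}\kappa\ge0$, let $A_\kappa$ have off-diagonal entries $e^{i\kappa r_{ab}}/r_{ab}$ and diagonal entries $i\kappa$. Thus $A_1=G+i=C+iS$. The imaginary part of $A_\kappa$ has the kernel $e^{-r\operatorname{Im}\kappa}\sin(r\operatorname{Re}\kappa)/r$. This is a product of positive definite functions, so $\operatorname{Im}A_\kappa\ge0$.

In sections 3 and 4 we take $\operatorname{Im}z=-y<0$ and write $R=(A_\kappa-z)^{-1}$. With $e_a$ the coordinate vectors,
$$\|R\|\le1/y,\qquad y\|Re_a\|^2\le-\operatorname{Im}R_{aa}. \tag{3}$$
By Schur's formula, deleting the point $a$ decreases $\operatorname{Tr}R$ by
$$D_a=(R^2)_{aa}/R_{aa},\qquad |D_a|\le1/y. \tag{4}$$
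The bound follows from (3) and $R^T=R$. Moving one point therefore changes $\operatorname{Tr}R$ by at most $2/y$. By the bounded differences inequality and the Borel–Cantelli lemma, $N^{-1}\operatorname{Tr}R$ differs almost surely by $o(1)$ from
$$m_{N,L}(\kappa,z)=N^{-1}\,\mathbb E\operatorname{Tr}R .$$
This function is holomorphic in $z$ and $\kappa$, and continuous up to real $\kappa>0$.

**Lemma 1.** For $L\ge1$ and every configuration,
$$\frac1N\left|\operatorname{Tr}(A_1-z)^{-1}-\operatorname{Tr}(C-z)^{-1}\right|\le\frac{KL^2}{Ny}+\frac{e^{-L}}{y^2}. \tag{5}$$

*Proof.* The matrix $S$ is the Gram matrix of the functions $\omega\mapsto e^{i\omega\cdot x_a}$ on the unit sphere with normalized measure. Project them on the spherical harmonics of degree at most $KL$. By Taylor's formula the squared errors are at most $e^{-L}$ if $K$ is large. Hence $S=S_1+S_2$ with $S_1,S_2\ge0$, $\operatorname{rank}S_1=O(L^2)$ and $\operatorname{Tr}S_2\le Ne^{-L}$. Adding $iS_1$ to $C$ changes the resolvent by a matrix of rank $O(L^2)$ and norm at most $2/y$. Adding $iS_2$ then changes its trace by at most $\operatorname{Tr}S_2/y^2$. ∎

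The next lemma shows that absorption can be removed uniformly in the size of the cloud. Put $\Phi(\kappa,z)=m_{N,L}(\kappa,z)-(i\kappa-z)^{-1}$.

**Lemma 2.** For all $N$ and $L$, and $\kappa=1+i\epsilon$ with $\epsilon>0$,
$$|\partial_\kappa m_{N,L}|\le8|z|/y^2, \tag{6}$$
$$|\Phi|\le2\pi\rho/(\epsilon y^3), \tag{7}$$
$$|\Phi|\le16\sqrt{\rho|z|}\;y^{-5/2}. \tag{8}$$
The last bound also holds at $\epsilon=0$.

*Proof.* Dilating the points gives
$$t\,m_{N,L}(t\kappa,tz)=m_{N,tL}(\kappa,z). \tag{9}$$
Uniform points in $L\Omega$ and $tL\Omega$ can be coupled so that they differ with probability at most $3|\log t|$. By (4), $|m_{N,tL}-m_{N,L}|\le6|\log t|/y$. Differentiating (9) at $t=1$ gives
$$|m+\kappa\partial_\kappa m+z\partial_zm|\le6/y.$$
Since $|m|\le1/y$ and $|\partial_zm|\le1/y^2$, this proves (6).

Let $F=A_\kappa-i\kappa$ and $r_0=(i\kappa-z)^{-1}$. Then $R=r_0-r_0^2F+r_0^2FRF$ and $\operatorname{Tr}F=0$. Moreover,
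$$\frac1N\,\mathbb E\operatorname{Tr}F^\dagger F\le\rho\int_{\mathbb R^3}\frac{e^{-2\epsilon|x|}}{|x|^2}\,dx=\frac{2\pi\rho}{\epsilon}.$$
This proves (7).

Finally, (6) gives $|\partial_\kappa\Phi|\le9|z|/y^2$. Let $\epsilon_*$ minimize $9\epsilon|z|/y^2+2\pi\rho/(\epsilon y^3)$. To obtain (8), use (7) if $\epsilon\ge\epsilon_*$, and integrate from $\epsilon_*$ otherwise. ∎

## 4. Eigenvalue distribution of the cosc matrix

### 4.1. Existence of the limit and the Cauchy law

Let $N/L^3\to\rho$ and $\epsilon=\operatorname{Im}\kappa>0$. Divide space into cubes of side $b$, and form $A'$ by erasing the entries of $A_\kappa$ that join different cubes. Then $\operatorname{Im}A'\ge0$, and for large $L$ the Hilbert–Schmidt norm satisfies
$$\frac1N\,\mathbb E\|A_\kappa-A'\|_{\rm HS}^2\le\frac{K\rho}{b}\int\frac{e^{-2\epsilon|x|}}{|x|}\,dx\le\frac{K\rho}{b\epsilon^2}.$$
The mean normalized traces of the two resolvents thus differ by at most $K\sqrt{\rho/b}/(\epsilon y^2)$.

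As $L\to\infty$, the points in an interior cube converge to a Poisson process $\Pi_b$ of intensity $\rho$ in that cube. The cubes meeting the boundary contain $o(N)$ points on average. The mean normalized trace for $A'$ therefore converges.

Since $b$ is arbitrary, $m_{N,L}(\kappa,z)$ has a limit $m_\rho(\kappa,z)$, independent of $\Omega$. By (6), this also holds at $\kappa=1$, and
$$m_\rho(1,z)=\frac1{\rho b^3}\,\mathbb E\operatorname{Tr}\left(A_{1+ib^{-1/4}}(\Pi_b)-z\right)^{-1}+O(b^{-1/4}). \tag{10}$$

By Lemma 1, $N^{-1}\operatorname{Tr}(C-z)^{-1}\to m_\rho(1,z)$ almost surely. By (8), $iy\,m_\rho(1,-iy)\to1$ as $y\to\infty$. Hence $m_\rho(1,z)=\int d\mu_\rho(t)/(t-z)$ for a probability measure $\mu_\rho$, and $\nu_C\to\mu_\rho$.

For all $N$ and $L\ge1$, (5) and (8) also give
$$\left|\frac1N\,\mathbb E\operatorname{Tr}(C-z)^{-1}-\frac1{i-z}\right|\le\frac{16\sqrt{\rho|z|}}{y^{5/2}}+\frac{K}{\rho Ly}+\frac{e^{-L}}{y^2}. \tag{11}$$
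The function $(i-z)^{-1}$ is the Stieltjes transform of the Cauchy law. This proves the first part of Theorem 4.

### 4.2. Tails

Constants in this subsection and the next may depend on $\rho$. Take $z=-iy$ with $y\ge1$, and $\kappa=1+i\epsilon$ with $0<\epsilon\le1$. By (8), $m_{N,L}=1/(iy)+O(y^{-2})$.

Put $v=e_a-iyRe_a$. By (3), $\|v\|^2\le1-\operatorname{Re}(iyR_{aa})$, so $\mathbb E\|v\|^2\le K/y$. Also,
$$iyD_a=\frac{(e_a-v)^T(e_a-v)}{1-v_a},\qquad|yD_a|\le1.$$
It follows that $|iyD_a-1|\le K\|v\|$, and $\mathbb ED_a=1/(iy)+O(y^{-3/2})$.

Add points one at a time at fixed $L$, then let $L\to\infty$. For $\rho'$ near $\rho$ we obtain
$$\rho m_\rho-\rho'm_{\rho'}=(\rho-\rho')\left[1/(iy)+O(y^{-3/2})\right].$$
Therefore $|m_\rho-m_{\rho'}|\le K|\rho-\rho'|y^{-3/2}$.

Now let $\Phi$ denote its limit as $L\to\infty$. Equation (9) becomes $t\,m_\rho(t\kappa,tz)=m_{\rho/t^3}(\kappa,z)$. Since $(i\kappa-z)^{-1}$ is homogeneous of degree $-1$,
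$$|\Phi+\kappa\partial_\kappa\Phi+z\partial_z\Phi|\le Ky^{-3/2}.$$
The first and third terms are $O(y^{-2})$, by (8) and Cauchy's estimate. Thus $|\partial_\kappa\Phi|\le Ky^{-3/2}$. Integrating from $\epsilon=y^{-3/4}$ and using (7), we find $\Phi(1,-iy)=O(y^{-9/4})$.

By (8), the functions $\zeta\mapsto t^2\Phi(1,t\zeta)$ are locally bounded in the lower half-plane. As $t\to\infty$ they tend to zero on the imaginary axis, hence everywhere by Vitali's theorem. So $z^2m_\rho(1,z)+z\to-i$ for $z=t\zeta$. Let $\mu^t$ be the law of $\lambda/t$ under $\mu_\rho$. Taking imaginary parts gives
$$|\operatorname{Im}\zeta|\int\frac{tu^2\,d\mu^t(u)}{|u-\zeta|^2}\longrightarrow1 .$$
By uniqueness of the Poisson representation, $tu^2d\mu^t/(1+u^2)$ converges to $du/[\pi(1+u^2)]$ on $\mathbb R\cup\{\infty\}$. Integrating $1+u^{-2}$ over $u>1$ or $u<-1$ proves the first part of Theorem 3.

### 4.3. Absence of a gap

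Fix $\lambda\in\mathbb R$ and $\delta>0$, and put $z=\lambda-i\delta$. We show that isolated groups of four points produce a positive density of eigenvalues in $J=[\lambda-5\delta,\lambda+5\delta]$.

We first control the influence of the other points. For $t\ge1$,
$$\mathbb E\,\nu_C(\mathbb R\setminus[-t,t])\le K/t. \tag{12}$$
For $t\le L$ this follows from (11) at the point $-it$. For $t\ge L$ it follows from $\mathbb E\operatorname{Tr}C^2\le KNL$.

Let $C'$ be the cosc matrix of $x_5,\dots,x_N$, and put
$$c_x=(\operatorname{cosc}|x-x_a|)_{a\ge5},\qquad\Sigma(x,x')=c_x^T(C'-z)^{-1}c_{x'}.$$
We claim that
$$\mathbb E\iint_{x,x'\in L\Omega,\ |x-x'|\le2}|\Sigma(x,x')|^{1/5}\,dx\,dx'\le KL^3. \tag{13}$$

To see this, consider the cosc matrix of the $N-2$ points $x_3,\dots,x_N$. Let $p_a$ be the mass of the spectral measure of $e_a$ outside $[-t,t]$. Let $d_a$ count the points within distance 2 of $x_a$. By (12) and the Cauchy–Schwarz inequality, the expected number of pairs with $r_{ab}\le2$ and $p_a+p_b>1/2$ is at most $4\,\mathbb E\sum d_ap_a\le KNt^{-1/2}$.

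If $p_a+p_b\le1/2$, the corresponding $2\times2$ block of the resolvent has imaginary part at most $-c/t^2$. Its inverse then has norm at most $Kt^2$. For the pair $\{3,4\}$, the off-diagonal entry of this inverse is $\operatorname{cosc}r_{34}-\Sigma(x_3,x_4)$. Exchangeability and integration over $t$ give (13).

Let $\mathcal B$ be the unit ball about $x_1$. By (13) and Markov's inequality, the following holds with probability at least $c$: the ball $\mathcal B$ lies in $L\Omega$, it contains none of $x_5,\dots,x_N$, and $\iint_{\mathcal B\times\mathcal B}|\Sigma|^{1/5}\le K$. On this event $e^{\sqrt2\tau}\Sigma(x,x')$ is harmonic on $\mathcal B\times\mathcal B\times\mathbb R$. For a harmonic function $U$, the value of $|U|^{1/5}$ at the centre of a ball is at most a constant times its mean over the ball [14]. Hence $|\nabla\Sigma|\le K$ when $x$ and $x'$ are within $1/4$ of $x_1$.

The cosc matrix of the vertices of a rectangle with sides $a,b$ has the eigenvector $v=(1,1,-1,-1)/2$. Its eigenvalue is
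$$\operatorname{cosc}a-\operatorname{cosc}b-\operatorname{cosc}\sqrt{a^2+b^2}.$$
For any sufficiently small $b$, some $a\in(0,b)$ makes this equal to $\lambda$. Let $C_4$ and $\Sigma_4$ be the $4\times4$ matrices at $x_1,\dots,x_4$. Since the entries of $v$ sum to zero, there is a fixed open set of positions of $x_2,x_3,x_4$ relative to $x_1$, of diameter less than $1/4$, on which
$$\|(C_4-\lambda)v\|\le\delta,\qquad\|\Sigma_4v\|\le\delta.$$

The vector $r=(C_4-z-\Sigma_4)v$ has norm at most $3\delta$. Schur's formula gives $v^T(C-z)^{-1}r=1$. The spectral measure $\mu_v$ of $v$ therefore satisfies $\int|t-z|^{-2}d\mu_v(t)\ge1/(9\delta^2)$. This forces $\mu_v(J)\ge1/9-1/26$.

Each ordered quadruple has these properties with probability at least $cL^{-9}$. Two such quadruples are either disjoint or equal as sets. The expected number of eigenvalues in $J$ is thus at least $cN^4L^{-9}\ge cN$. So $\mu_\rho(J)>0$, and Theorem 3 is proved.

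## 5. Eigenvalue distribution of the complex expc matrix

We now prove Theorem 2. Constants depend only on $\Omega$ and $\rho_1$. Write $g(r)=e^{ir}/r$, let $G_Z$ be the matrix (1) of a configuration $Z$, and set
$$\ell=\log L,\quad h=\ell^{-3},\quad\eta=\ell^{-5},\quad w=\ell^{10}/\rho,\quad L_0=L-w .$$
For large $L$ we have $c\ell^{10}\le w\le L/4$.

### 5.1. Typical configurations

Define the height $s(x)=\inf\{t>0:x\in t\Omega\}$ and the projection $\xi(x)=Lx/s(x)$ on $\partial(L\Omega)$. In the region $L/2\le s\le2L$, the distance $|x-x'|$ is comparable to $|s(x)-s(x')|+|\xi(x)-\xi(x')|$. Call a point *outer* if $s>L_0$ and *inner* otherwise. Let $n$ be the number of outer points, and let $G_0$ be the matrix of the inner ones.

A *disc* is the intersection of $\partial(L\Omega)$ with an open ball centred on this surface. Its *column* consists of the $x\in L\Omega$ with $s(x)>L_0-1$ that project into it. Fix a small $\gamma=\gamma(\Omega)>0$, specified below. A disc of radius $\eta$ is *marked* if its column contains exactly two points, both outer and both projecting within $\gamma\eta$ of the centre.

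Choose a maximal $h$-separated set $\{\xi_i\}$ in $\partial(L\Omega)$. In the disc of radius $h/2$ about each $\xi_i$, fix at least $c\ell^4$ disjoint discs of radius $\eta$. A configuration is *typical* if:

1. all distances are at least $L^{-3}$;
2. $n\le4\ell^{10}L^2$;
3. for each $i$, at least $\ell^{7/2}$ of the fixed discs near $\xi_i$ are marked.

Condition 1 fails with probability $O(L^{-6})$. Condition 2 fails with exponentially small probability. For a Poisson process the discs are marked independently, each with probability at least $c$, because $\rho w\eta^2=1$. Condition 3 then fails with probability at most $L^Ke^{-c\ell^4}$, and conditioning on $N$ points costs a factor $O(\sqrt N)$. Thus a configuration is typical with probability $1-O(L^{-6})$.

### 5.2. The determinant at complex positions

Fix the inner points and assume condition 2. Let $X$ be a real configuration with all distances at least $L^{-K}$. For complex displacements $V=(V_a)$ that vanish at the inner points, define
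$$\|V\|_X=\max\left\{\max_a\frac{|V_a|}{w},\ \max_{a\ne b}\frac{|V_a-V_b|}{|x_a-x_b|}\right\}.$$
If $Z=X+V$ and $\|V\|_X\le1/10$, then $(Z_a-Z_b)\cdot(Z_a-Z_b)$ has positive real part. Its principal square root defines $r_{ab}$ holomorphically, with $|r_{ab}|\ge|x_a-x_b|/2$ and $|\operatorname{Im}r_{ab}|\le w$. So
$$f(Z)=\det G_Z/\det(G_0+2i)$$
is a single holomorphic function on the union of all these balls. We claim that on them
$$|f|\le e^\Delta,\qquad\Delta=K_0L^2w^2, \tag{14}$$
with $K_0$ a large constant.

For any real configuration,
$$\|(G+2i)v\|^2-\|Gv\|^2=4v^\dagger Sv\ge0.$$
Hence $W=G_0(G_0+2i)^{-1}$ is a contraction. The matrix $G_Z\operatorname{diag}((G_0+2i)^{-1},I)$ differs from $\operatorname{diag}(W,0)$ by a matrix of rank at most $2n$ and norm at most $e^{Kw}$. At most $2n$ of its singular values exceed 1, and none exceeds $e^{Kw}$. This proves (14). The same argument gives, for typical configurations,
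$$|\det(G+2i)|\le e^\Delta|\det(G_0+2i)|. \tag{15}$$

Put $u=\Delta-\log|f|\ge0$ and $d(X,r)=\inf_{\|V\|_X\le r}u(X+V)$. Hadamard's three-circles theorem, applied on complex lines through $X$, gives
$$d(X,r_1)\le\frac{\log(r_3/r_1)}{\log(r_3/r_2)}\,d(X,r_2),\qquad0<r_1<r_2<r_3\le1/10. \tag{16}$$
Our aim in the next three subsections is to show that $d(X,1/100)\le w^K\Delta$ for every typical $X$.

### 5.3. Moving pairs out of the cloud

Let $X$ be typical. Put $\Omega'=(L_0+1)\Omega$, and choose a constant $H_*$ such that $(L_0+H_*)\Omega$ contains the 102-neighbourhood of $\Omega'$. Near each $\xi_i$, select one marked disc for each multiple $H$ of $h$ in $[0,H_*]$. Call the two points in its column a *probe pair*, and set $H_a=H$ for both. Set $H_a=0$ for all other points.

We deform $X$ in two stages, leaving the inner points fixed.

*Compression.* Follow the vector field $-(s(x)-L_0)_+\,x/s(x)$ for a time $\log(w/\gamma\eta)$. It has Lipschitz constant at most $K$ and size at most $Kw$. It preserves projections and brings the heights of all outer points into $[L_0,L_0+\gamma\eta]$.

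*Lifting.* Keeping projections fixed, raise the height of each $x_a$ by $\vartheta H_a$. Here $\vartheta=\eta(e^\tau-1)$ runs from 0 to 1, so the velocity is
$$\dot x_a=(\vartheta+\eta)H_a\,x_a/s(x_a).$$
Suppose $a$ belongs to a probe pair and $b$ is not in that pair. The marking gives $|x_a-x_b|\ge c\eta$ throughout this stage, with $c$ independent of $\gamma\le1/2$. The heights differ by at least $|H_a-H_b|\vartheta-\gamma\eta$. Hence
$$|x_a-x_b|\ge c\left(\eta+|H_a-H_b|\vartheta\right),$$
which implies $|\dot x_a-\dot x_b|\le K|x_a-x_b|$. The last inequality also holds within a pair, where $H_a=H_b$.

The resulting path $X(\tau)$ has duration $O(\log w)$ and satisfies $\|\dot X\|_{X(\tau)}\le K$. In particular, all distances remain at least $L^{-K}$.

If $|\tau-\tau'|\le c$, the ball of radius $1/100$ about $X(\tau')$ lies in the ball of radius $1/20$ about $X(\tau)$. Apply (16) at $O(\log w)$ successive times. If $X^*$ is the final configuration, we obtain
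$$d(X,1/100)\le w^K\,d(X^*,1/100). \tag{17}$$

In $X^*$, write the probe pairs as $m_j\pm\frac12r_j\hat n_j$ with $|\hat n_j|=1$ and $1\le j\le q$. Then $r_j\le K\gamma\eta$. We fix $\gamma$ so small that $r_j$ is at most $10^{-3}$ times the distance from the pair to any other point.

Let $M=\{m_j\}$, and let $Y\subset\Omega'$ be the set of points outside the probe pairs. Every point with height in $[L_0,L_0+H_*]$ lies within $Kh$ of $M$.

### 5.4. Colliding the pairs

Define $Z(t)$ by replacing each $r_j$ with $\varrho_j=t_jr_j$, where $t_j\in\mathbb C$. Use the entry $g(\varrho_j)$ within pair $j$, and set
$$\phi(t)=f(Z(t))\prod_j\left(-t_j^2e^{-2i\varrho_j}\right).$$
The product removes the poles: it amounts to multiplying the two rows of pair $j$ by $\pm t_je^{-i\varrho_j}$. So $\phi$ is holomorphic for $\max|t_j|\le5$. The proof of (14) gives $|\phi|\le e^\Delta$ there, after increasing $K_0$.

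If $\max|t_j-1|\le1/100$, then $\|Z(t)-X^*\|_{X^*}\le1/100$ and $|\phi|\le K^q|f|$. Apply the three-circles theorem to polydiscs about $(1,\dots,1)$ with radii $1/100$, 2 and 4. This yields
$$d(X^*,1/100)\le K\Big(\Delta-\log\max_{|t_j|\le1}|\phi|\Big)+Kq. \tag{18}$$

For $J\subset\{1,\dots,q\}$, write $M_J=\{m_j:j\in J\}$.

**Lemma 3.** The Taylor coefficient of $\prod_{j\in J}\varrho_j$ in $\det G_{Z}\prod_j(-\varrho_j^2e^{-2i\varrho_j})$ is $2^{|J|}\det G_{Y\cup M_J}$.

*Proof.* In each pair use the normalized even and odd combinations of the two coordinate vectors. The block of the pair becomes $\operatorname{diag}(g(\varrho_j),-g(\varrho_j))$. Divide these two rows by their diagonal entries, and work modulo all $\varrho_j^2$.

Before the division, the other entries of the odd row are $O(\varrho_j)$. After it, they vanish modulo $\varrho_j^2$. The odd rows and columns can therefore be deleted.

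Up to $O(\varrho_j^2)$, the even combination couples to all other vectors like $\sqrt2$ times a point at $m_j$. Let $\widetilde G$ be $G_{Y\cup M}$ with the rows and columns of $M$ multiplied by $\sqrt2$. The remaining matrix has the rows of $\widetilde G$ at the points of $Y$. Its row at $m_j$ is the coordinate vector plus $\varrho_j$ times the row of $\widetilde G$. Expanding in these rows proves the lemma. ∎

Since $r_j\le1$, Cauchy's estimate now gives
$$\max_{|t_j|\le1}|\phi|\ge\frac{\max_J|\det G_{Y\cup M_J}|}{|\det(G_0+2i)|}. \tag{19}$$

### 5.5. A configuration with a large determinant

We show that some $J$ makes the right side of (19) large. The first ingredient is the pivoting argument of Mehrmann and Poloni [15], which we reproduce. Write $Q_J$ for a principal submatrix, with $\det Q_\emptyset=1$.

**Lemma 4.** If $Q$ is a complex symmetric $q\times q$ matrix, then
$$\det(I+QQ^\dagger)\le(1+2q)^q\max_J|\det Q_J|^2.$$

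*Proof.* Choose a maximizing $J$, and write
$$Q=\begin{pmatrix}P&U\\U^T&D\end{pmatrix},\quad P=Q_J,\qquad E=\begin{pmatrix}P^{-1}&0\\-U^TP^{-1}&I\end{pmatrix}.$$
Exchange the two columns with index $a$ in $E\,(Q\mid I)$ for each $a\in J$. Up to signs of columns, the result is $(Q'\mid I)$, where
$$Q'=\begin{pmatrix}-P^{-1}&P^{-1}U\\U^TP^{-1}&D-U^TP^{-1}U\end{pmatrix}$$
is symmetric. Consequently $|\det Q'_{J'}|=|\det Q_{J\triangle J'}|/|\det P|\le1$ for every $J'$. The minors of orders one and two give $|Q'_{ab}|^2\le2$. Finally,
$$\det(I+QQ^\dagger)=|\det P|^2\det(I+Q'Q'^\dagger),$$
and Hadamard's inequality bounds the last determinant by $(1+2q)^q$. ∎

Let $B_{aj}=g(|x_a-m_j|)$ for $x_a\in Y$. For any $q\times q$ matrix $T$ with $\|T\|\le L^K$, we claim that
$$|\det(G_Y-BTB^T)|\le L^{Kq}\max_J|\det G_{Y\cup M_J}|. \tag{20}$$
We may assume that $G_Y$ is invertible, by adding a small multiple of $I$ and passing to the limit. Put $Q=G_M-B^TG_Y^{-1}B$. Then
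$$\det G_{Y\cup M_J}=\det G_Y\det Q_J,$$
$$\det(G_Y-BTB^T)=\det G_Y\det(I-TG_M+TQ).$$
Since $\|G_M\|\le L^K$, the singular values satisfy $\sigma_i(I-TG_M+TQ)\le L^K(1+\sigma_i(Q))$. Lemma 4 gives (20).

The second ingredient is that sources at $M$ can reproduce the sinc matrix $S_Y$.

**Lemma 5.** One has $S_Y=BTB^T+E$, with $\|T\|\le KL^4$ and $\|E\|\le KL^{-18}$.

*Proof.* Choose a smooth cutoff $\chi$ equal to 1 within distance 100 of $\Omega'$ and to 0 beyond distance 101, with first and second derivatives bounded by a constant. For a unit vector $\omega$ and $x\in\Omega'$,
$$e^{i\omega\cdot x}=\int g(|x-y|)F_\omega(y)\,dy,\qquad F_\omega=-\frac{(\nabla^2+1)(\chi e^{i\omega\cdot y})}{4\pi}.$$
The function $F_\omega$ is supported in the shell between these two distances, and $\|F_\omega\|_1\le KL^2$.

Fix $y$ in this shell, and let $\mathcal B$ be the unit ball about it. For $x\in\Omega'$, the function $g(|x-\cdot|)$ is holomorphic and uniformly bounded in the complex ball of radius 10 about $y$. Its Taylor polynomial of degree $p=\lceil10\ell\rceil$ approximates it on $\mathcal B$ within $KL^{-23}$.

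Real polynomials $P$ of degree at most $p$ obey Kellogg's inequality $\max_{\mathcal B}|\nabla P|\le p^2\max_{\mathcal B}|P|$ [16]. The set $M\cap\mathcal B$ is $Kh$-dense in $\mathcal B$, and $hp^2\to0$. Hence $\max_{\mathcal B}|P|\le2\max_{M\cap\mathcal B}|P|$. By duality there are weights $\alpha_j$, supported on $M\cap\mathcal B$, with $\|\alpha\|_1\le2$ and $P(y)=\sum\alpha_jP(m_j)$ for all such $P$.

It follows that $(g(|x_a-y|))_{x_a\in Y}$ is within $KL^{-23}$ of $B\alpha$ in each entry. The vectors admitting such an approximation form a compact, absolutely convex set, so we may integrate over $y$. Thus $\psi_\omega=(e^{i\omega\cdot x_a})_{x_a\in Y}$ is within $KL^{-21}$ of some $B\alpha_\omega$ in each entry, with $\|\alpha_\omega\|_1\le KL^2$.

The matrix $S_Y$ is the average of $\psi_\omega\psi_{-\omega}^T$ over $\omega$. Convexity again gives $S_Y=BTB^T+E$ with $\|T\|\le KL^4$ and $|E_{ab}|\le KL^{-21}$. Since $N\le KL^3$, the lemma follows. ∎

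Apply (20) with $2iT$ in place of $T$. This choice turns outgoing waves into incoming ones:
$$G_Y-2iBTB^T=\overline{G_Y+2i}+2iE,$$
where the bar denotes entrywise conjugation. By (3), $\|(G_Y+2i)^{-1}\|\le1$. Since $N\|E\|\to0$, the determinant of this matrix has modulus at least $\frac12|\det(G_Y+2i)|$.

Deleting a point multiplies $\det(G_Y+2i)$ by a diagonal entry of the inverse, which has modulus at most 1. So $|\det(G_Y+2i)|\ge|\det(G_0+2i)|$. The right side of (19) is therefore at least $L^{-Kq}$. Because $q\ell\le K\Delta$, (17) and (18) give
$$d(X,1/100)\le w^K\Delta\quad\text{for every typical }X. \tag{21}$$

### 5.6. Return to random real configurations

We use the following consequence of Cartan's estimate [17]. Suppose that $F$ is holomorphic with $|F|\le1$ in $|\zeta|<20$, and that $|F(\zeta_0)|\ge e^{-D}$ for some $|\zeta_0|\le1$ and $D>0$. Then, for $\sigma>0$,
$$\operatorname{meas}\{t\in[0,1]:|F(t)|<e^{-\sigma D}\}\le Ke^{-c\sigma}. \tag{22}$$
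Restriction to rays, as used below, is a standard way to obtain such estimates in many variables [18].

Divide space into cubes of side $\delta=L^{-10}$. With probability $1-O(L^{-8})$, no point lies in a cube that meets $\partial(L\Omega)$ or $\partial(L_0\Omega)$. Condition on the labels and positions of the inner points, and on the cube containing each outer point. The configuration $X'$ is then uniform in a $3n$-dimensional cube $\mathcal Q$.

Suppose that $\mathcal Q$ contains a typical configuration $X$. By condition 1, $f$ is holomorphic and satisfies (14) for all displacements with $\max|V_a|\le100\delta$. By (16) and (21),
$$d(X,\delta/w)\le\Delta_1:=K\ell w^K\Delta.$$
So there are real $V',V''$ with $\max|V'_a+iV''_a|\le\delta$ and $u(X+V'+iV'')\le\Delta_1$. Apply (22) to $e^{-\Delta}f(X+V'+\zeta V'')$ with $\zeta_0=i$. This gives a real configuration $P$ with $\max|P_a-x_a|\le2\delta$ and $u(P)\le K\Delta_1$.

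For each $X'\in\mathcal Q$, apply (22) to $e^{-\Delta}f(P+\zeta(X'-P))$ with $\zeta_0=0$. For $K$ large, the set of $t\in[0,1]$ with $u(P+t(X'-P))>K\ell\Delta_1$ has measure at most $L^{-20}$. By Fubini's theorem, there is one $t\in[1-L^{-10},1]$ for which this event has probability at most $L^{-10}$ over $X'$.

The law of $P+t(X'-P)$ is uniform on a slightly smaller, shifted cube. Its total variation distance from the law of $X'$ is at most $Kn(1-t)\le KL^{-7}$. Hence $u(X')\le K\ell\Delta_1$ with conditional probability $1-O(L^{-7})$.

The cubes $\mathcal Q$ that contain no typical configuration have total probability $O(L^{-6})$. Using (15), we conclude that with probability $1-O(L^{-6})$,
$$\log\left|\frac{\det(G+2i)}{\det G}\right|\le u\le L^2w^K.$$
Finally, $|\lambda_j|^2/|\lambda_j+2i|^2=1-4\Gamma_j/|\lambda_j+2i|^2$ and $-\log(1-x)\ge x$. This proves Theorem 2.

### 5.7. The limit law

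Let $\nu_N$ be the eigenvalue distribution of $A_1=G+i$. It is supported in the closed upper half-plane. In the setting of Theorem 1, almost surely,
$$\int\frac{d\nu_N(\zeta)}{\zeta-z}\to m_\rho(1,z)\quad(\operatorname{Im}z<0),\qquad\int\frac{\operatorname{Im}\zeta}{|\zeta+i|^2}\,d\nu_N(\zeta)\to0 .$$
The first limit was proved in section 4.1. The second follows from (2) and the Borel–Cantelli lemma, since $L^{-6}=O(N^{-2})$.

Both integrands vanish at infinity. Any vague limit point of $\nu_N$ is therefore supported on $\mathbb R$ and has Stieltjes transform $m_\rho(1,z)$. It equals $\mu_\rho$. As $\mu_\rho$ has mass one, the convergence is weak. This completes the proof of Theorem 1.

For Theorem 4, take $\rho_1=1$. By (8), the first integral tends to $(i-z)^{-1}$. By (2), the second is at most $\rho^{-K-1}L^{-1}\log^{10K}L$. It tends to zero for $\rho\ge L^{-a}$ if $a<\min\{1/2,\,1/(K+1)\}$. The same argument then gives the Cauchy law.

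## 6. Applications

### 6.1. Cooperative emission

Since $\operatorname{Tr}G=0$, the mean decay rate is exactly 1 in every configuration. At fixed density the typical rate is much smaller. Theorem 2 gives, simultaneously for all $\Lambda\ge1$,
$$\sum_{|\lambda_j|\le\Lambda}\Gamma_j\le\Lambda^2L^2(\log L)^K.$$
With the tightness provided by Theorem 1, this has two almost sure consequences, for a suitable $K'$:

- All but $o(N)$ modes have $\Gamma_j\le(\log L)^{K'}/L$.
- All but $o(N)$ of the total rate $N$ is carried by eigenvalues with $|\lambda_j|>L^{1/2}/(\log L)^{K'}$.

Almost all modes of a large cloud are thus subradiant, however small its fixed density. Their frequency shifts can be computed from the Hermitian matrix $C$.

### 6.2. Spectral signatures of localization

The $1/\Gamma$ distribution of decay rates [4] and the hole in the complex spectrum [2] have been discussed as possible signs of Anderson localization. By Theorem 1, the whole spectrum at any fixed distance from $\operatorname{Im}\lambda=-1$ has vanishing weight at every density. In particular, the amplitude of a $1/\Gamma$ law on any fixed range of positive $\Gamma$ must tend to zero. By Theorem 3, the limiting distribution of $\operatorname{Re}\lambda$ gives positive weight to every interval, including the gap of the approximate formula in [2].

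## 7. Conclusion

At any fixed density, the eigenvalues of the Green's matrix converge to a distribution on the line $\operatorname{Im}\lambda=-1$ that is determined by its real part. This makes exact the relation between $G$ and $C$ observed in [2], rules out a gap, and establishes the Cauchy law predicted there.

Several questions remain open. The measure $\mu_\rho$ is given by the convergent formula (10) and not in closed form. We have not proved a matching lower bound in (2), and its exponent $K$ is too large to be useful at the sizes reached in simulations. For $G$, the densities $L^{-1}\ll\rho<L^{-a}$ are not covered. Our results do not decide whether eigenvectors are localized.
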